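\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\e}{\varepsilon}
\newcommand{\bt}{\mathbf t}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Supercritical Nodal Solutions on Annuli:\\
Removing the Upper Bound on the Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct nonradial sign-changing solutions of the Dirichlet problem
$-\Delta u=a(|x|)|u|^{p-2}u$ on annuli in $\R^N$ for arbitrarily large $p$.
If $N\geq3$ and $p>4$, every annulus carries infinitely many of them.
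In dimensions $3,4,5,6$ and $8$, the same holds for every $p>2$.
For every $N\geq3$ and every $p>2$, sufficiently thin annuli carry a
nonradial solution with exactly two nodal domains.
For $p>4$ the solutions are chains of bumps of alternating sign along
the equatorial hyperplane. The construction rests on a Neumann eigenvalue
inequality for a ground state of a planar strip, which we prove by means
of conformal vector fields and correlation inequalities.
\end{abstract}

\section{Introduction}

Let $N\geq3$ and $p>2$. We consider
\begin{equation}\label{eq:problem}
\begin{cases}
-\Delta u=a(|x|)|u|^{p-2}u&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{cases}
\qquad \Omega=\{x\in\R^N:R_-<|x|<R_+\}.
\end{equation}
To allow the radii to vary, we fix $0<R_0<R_1$ and assume
\begin{equation}\label{eq:a}
a\in C^1([R_0,R_1]),\qquad a>0,\qquad R_0\leq R_-<R_+\leq R_1.
\end{equation}
Radial nodal solutions exist for every $p$; see Kazdan and Warner \cite{KW}.
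We ask whether nonradial ones also exist, however far $p$ lies above
$2_N^*=2N/(N-2)$.

For subcritical powers, Bartsch and Degiovanni \cite{BD} showed that
least-energy nodal solutions are nonradial. At the critical power, Guo,
Li, Pistoia, and Yan \cite{GLPY} found infinitely many nonradial nodal
solutions under a nondegeneracy assumption. Above it, Clapp and Pacella
\cite{CP} obtained infinitely many, up to an exponent determined by the
smallest orbits of a symmetry group. Amadori and Gladiali \cite{AG}
constructed branches bifurcating from radial nodal solutions as $p$ varies,
which does not by itself give a solution for a prescribed $p$.

The closest result is due to Khatib, Miyagaki, and Mousavinasr \cite{KMM}.
For $N=m+n$ with $m\geq n\geq2$, they obtain a nonradial solution with
exactly two nodal domains whenever
\begin{equation}\label{eq:KMM}
2+\frac{2N}{\beta_\Omega}<p<\frac{2(m+1)}{m-1},
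\end{equation}
where $\beta_\Omega$ is the Hardy constant of $\Omega$. Varying the
decomposition yields up to $\lfloor N/2\rfloor-1$ pairs. The lower bound
in \eqref{eq:KMM} holds on thin annuli. The upper bound is at most $6$,
and at most $4$ when $N\geq5$.

For \emph{positive} solutions, Boscaggin, Colasuonno, Noris, and Weth
\cite{BCNW} and Cowan and Moameni \cite{CM} reached arbitrarily large
exponents by using cones of angularly monotone functions. Such a cone
keeps the maximum away from the small orbits. For a sign-changing
function, however, it places the minimum on them. We use the symmetry
class of \cite{BCNW} with a different construction.

\begin{theorem}[Every annulus]\label{thm:main}
Assume \eqref{eq:a}, $N\geq3$, and $p>4$. There is
$d_0=d_0(N,p,a,R_0,R_1)>0$ such that, for every integer $k\geq2$ with
$R_+-R_-\leq kd_0$, problem \eqref{eq:problem} has a nonradial classical
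solution with the following properties. It is $O(N-1)\times O(1)$-invariant,
changes sign exactly $k-1$ times along each ray from the origin in
$\{x_N=0\}$, and has at most $k$ nodal domains.
In particular, every annulus carries infinitely many nonradial
sign-changing solutions.
\end{theorem}

Two simpler constructions, valid for $p<6$, complete the range of exponents.

\begin{theorem}[Every exponent]\label{thm:all}
Assume \eqref{eq:a}, and let $p>2$.
\begin{enumerate}
\item[(i)] For every $N\geq3$ there is $d_1=d_1(N,p,a,R_0,R_1)>0$ such that,
if $R_+-R_-\leq d_1$, problem \eqref{eq:problem} has a nonradial classical
solution with exactly two nodal domains.
\item[(ii)] If $N\in\{3,4,5,6,8\}$, problem \eqref{eq:problem} has infinitely
many nonradial sign-changing classical solutions on every annulus.
When $p<6$, one of them has exactly two nodal domains.
\end{enumerate}
\end{theorem}

Part (i) removes the upper bound in \eqref{eq:KMM} on thin annuli, and
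part (ii) removes both bounds in five dimensions. We do not prove (ii)
for $N=7$ or $N\geq9$; there the exponents $p\leq4$ are covered here only
on thin annuli. Also, $d_0$ and $d_1$ are not explicit, and we make no
claim about the cone minimizers of \cite{KMM}.

The solutions of Theorem~\ref{thm:main} consist of $k$ bumps, each modelled
on a ground state $w$ of a planar strip. As in Nehari's method
\cite{Nehari}, the interfaces are located by minimizing the energy.
Long chains of spikes were glued in a singularly perturbed problem by Ao,
Musso, and Wei \cite{AMW}. In our case neighboring bumps interact at order
one, so the chain has to be shown stable under deformations of its
interfaces. This reduces to proving that the linearization at $w$, with
\emph{Neumann} conditions, has only one nonpositive direction among doubly
even functions. Away from the equator we truncate the nonlinearity,
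following del Pino and Felmer \cite{dPF}, with a Hardy-type threshold as
in Moroz and Van Schaftingen \cite{MVS}. A decay estimate then shows that
the truncation is inactive.

Section~\ref{sec:setting} introduces the coordinates and studies $w$.
Section~\ref{sec:spectrum} proves the Neumann inequality.
Section~\ref{sec:minimum} minimizes the reduced energy, and
Section~\ref{sec:recovery} recovers the equation and counts nodal domains.
Section~\ref{sec:small} treats $p<6$ and proves Theorem~\ref{thm:all}.
For the local elliptic estimates used throughout, see \cite{GT}.

\section{Functional setting and the ground states of a strip}
\label{sec:setting}

We first rewrite the problem so that its formal limit is a planar equation.
For $\e>0$, put
\begin{equation}\label{eq:coordinates}
r=|x|=R_-e^{\e t},\qquad |x_N|=r\sin(\e y),\qquad
u=\e^{-\frac2{p-2}}r^{-\frac{N-2}2}v(t,y).
\end{equation}
Thus $v$ lives on the cylinder $(0,T)\times\e^{-1}\mathbb S^{N-1}$, where
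$T=\e^{-1}\log(R_+/R_-)$, and $y\in[0,\pi/(2\e)]$ is the distance to the
equator. Problem \eqref{eq:problem} becomes
\begin{equation}\label{eq:cylinder}
-v_{tt}-V^{-1}(Vv_y)_y+\e^2\beta v=b(t)|v|^{p-2}v,
\qquad v(0,\cdot)=v(T,\cdot)=0,
\end{equation}
with $V=\cos^{N-2}(\e y)$, $\beta=(N-2)^2/4$, and $b=a(r)r^{N-p(N-2)/2}$.
Uniformly in $R_\pm$,
\begin{equation}\label{eq:b}
C^{-1}\leq b\leq C,\qquad |b'|\leq C\e,\qquad
b'(t)-b'(t')=o(\e)\ \text{ for bounded }|t-t'|.
\end{equation}
For any nonincreasing weight $V\geq0$, integration by parts gives
Hardy's inequality
\begin{equation}\label{eq:Hardy}
\int Vy^{-2}\phi^2\,dy\leq4\int V\phi_y^2\,dy\qquad\text{if }\phi(0)=0.
\end{equation}
Hence $\int V(1+y)^{-2}\phi^2$ is controlled by $\int V\phi_y^2$ and the
$L^2$ norm of $\phi$ on $\{y<1\}$.

Write $q=p-1$. Until the end of Section~\ref{sec:spectrum} we assume
$q\geq3$. Set
\[
S=(-\tfrac\pi2,\tfrac\pi2)\times\R,\quad S^+=S\cap\{y>0\},\quad
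\Sigma=(0,\tfrac\pi2)\times(0,\infty),\quad
\Gamma=\{\tfrac\pi2\}\times(0,\infty).
\]
A \emph{ground state} is a positive solution $w\in H^1_0(S)$ of
$-\Delta w=w^q$ that minimizes $\|\nabla w\|_2/\|w\|_{q+1}$, is even in
both variables, and is nonincreasing in both on $\Sigma$.

Let $w_{n,q}$ be the least-energy positive solution in the ellipse
$(2t/\pi)^2+(y/n)^2<1$, extended by zero. Such solutions are unique on
smooth strictly convex planar domains \cite{Lin}, so $w_{n,q}$ is
continuous in $q$. It has the above symmetry and monotonicity by \cite{GNN}.

\begin{lemma}\label{lem:ellipse}
If $n\to\infty$ and $q_n\to q$, then $w_{n,q_n}\leq Ce^{-|y|/2}$, and a
subsequence converges almost everywhere to a ground state.
\end{lemma}

\begin{proof}
Compactly supported test functions show that the upper limit of the
quotients is at most the infimum on $S$. Thus the sequence is bounded in
$H^1_0(S)$. Its $L^{q_n+1}$ norms are bounded below by Sobolev's inequality.
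The local estimate for subsolutions and monotonicity in $y$ give
$w_{n,q_n}\leq C(1+|y|)^{-1/2}$. Comparison with $e^{-|y|/2}\cos(3t/4)$
for large $|y|$ gives the exponential bound. Dominated convergence and
weak lower semicontinuity finish the proof.
\end{proof}

Let $w$ be any ground state. It obeys the same exponential bound, and odd
reflection extends it to a $C^4$ solution in the plane. Fourier expansion
in $t$ gives first $w=O(e^{-|y|})$ and then
\begin{equation}\label{eq:tail}
w=\kappa e^{-y}\cos t+O(e^{-2y})\quad\text{as }y\to\infty,\qquad\kappa>0.
\end{equation}
By Schauder estimates this may be differentiated four times. Put
\[
W=qw^{q-1},\qquad L=-\Delta-W,\qquad M=w(0,0),\qquad g(y)=-w_t(\tfrac\pi2,y).
\]
The strong maximum principle gives $w_t<0$ in $\Sigma$, $w_y<0$ in $S^+$,
and $g>0$. Moreover, $g$ is nonincreasing for $y>0$.
If $X$ is a holomorphic function of $t+iy$, viewed as a vector field, then
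$L(X\cdot\nabla w)=2(\operatorname{Re}X')w^q$. Taking $X=-\sin(t+iy)$ and
$X=i\sin(t+iy)$, we obtain
\begin{align}
\eta&:=-\sin t\cosh y\,w_t-\cos t\sinh y\,w_y,&
L\eta&=-W\omega,\quad \omega:=\tfrac2qw\cos t\cosh y,\label{eq:eta}\\
\tilde\eta&:=-\cos t\sinh y\,w_t+\sin t\cosh y\,w_y,&
L\tilde\eta&=2w^q\sin t\sinh y.\notag
\end{align}
On $\partial\Sigma$ we have $\partial_\nu\eta=0$ and $\tilde\eta=0$.
By \eqref{eq:tail}, $\eta$ and $\omega$ are bounded, while $\nabla\eta$,
$\tilde\eta$, and $\nabla\tilde\eta$ decay exponentially.

\begin{lemma}\label{lem:shape}
Every ground state has the following properties.
\begin{enumerate}
\item[(i)] $(\log w)_{ty}>0$ in $\Sigma$.
\item[(ii)] $\eta|_\Gamma=g\cosh y$ is nondecreasing.
\item[(iii)] $A(y):=\int_0^{\pi/2}w\cos t\,dt$ satisfies
$A'+A\tanh y\leq0$ for $y\geq0$.
\item[(iv)] $qg(0)\geq2M$ if $q$ exceeds an absolute constant.
\end{enumerate}
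\end{lemma}

\begin{proof}
We start with a maximum principle. Let $h\in H^1_0(\Sigma)\cap C^2(\Sigma)$
tend to zero on $\partial\Sigma$ and at infinity, with $Lh\geq0$ where
$h<0$. Then the quadratic form of $L$ is nonpositive at $h^-$. It is
nonnegative on $H^1_0(S^+)$, because $-w_y$ is a positive solution there.
So the zero extension of $h^-$ solves $Lh^-=0$ in $S^+$. It vanishes for
$t<0$, hence everywhere. Thus $h\geq0$.

(i) Let $\ell=\log w$ and $h=w\ell_{ty}$. Differentiating
$\Delta\ell+|\nabla\ell|^2+w^{q-1}=0$ gives
\[
Lh+2\bigl(w^{q-1}+|\nabla\ell|^2\bigr)h=(q-1)^2w^q\ell_t\ell_y>0
\quad\text{in }\Sigma.
\]
The derivatives of $\log(w/\cos t)$ of orders one to three are bounded.
Hence $h\in H^1_0(\Sigma)$, and $h$ vanishes on $\partial\Sigma$ and at
infinity. Therefore $h\geq0$, and the equation excludes interior zeros.

(ii) The same principle gives $\tilde\eta\geq0$. Its inward derivatives
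on $\Gamma$ and on $\{y=0\}$ are therefore nonnegative, that is,
\begin{equation}\label{eq:axis}
(g\cosh y)'\geq0,\qquad \sin t\,w_{yy}(t,0)\geq\cos t\,w_t(t,0).
\end{equation}

(iii) Let $B=\int_0^{\pi/2}w^q\cos t\,dt$, so that $A''=A-B$. As functions
of $t$, $w^{q-1}$ decreases and $\ell_y$ increases. Chebyshev's integral
inequality for the measure $w\cos t\,dt$ gives $AB'\leq qA'B\leq3A'B$. Thus
\[
(AB+2A'^2-2A^2)'=AB'-3A'B\leq0.
\]
The expression in parentheses vanishes at infinity, so it is nonnegative.
This says that $(1/A)''\geq1/A$. Since $A'(0)=0$, it follows that
$(1/A)'\cosh y\geq(1/A)\sinh y$.

(iv) Let $w_0=w(\cdot,0)$, $\xi=(w_0/M)^{q+1}$, and $K^2=2(q+1)M^{q-1}$.
By \eqref{eq:axis}, $-(\sin t\,w_0')'\geq\sin t\,w_0^q$. Multiplying by
$-\sin t\,w_0'$ and integrating, we get
\[
(q+1)^2g(0)^2M^{-2}\geq\int_0^1K^2\sin^2t(\xi)\,d\xi.
\]
Since $w_{yy}(t,0)\leq0$, we also have $-w_0''\leq w_0^q$. Integration gives
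$|\xi'|\leq K\xi^{q/(q+1)}\sqrt{1-\xi}$, and so
\[
Kt(\xi)\geq\int_\xi^1\frac{x^{-q/(q+1)}}{\sqrt{1-x}}\,dx
\longrightarrow2\operatorname{artanh}\sqrt{1-\xi}\qquad(q\to\infty).
\]
Poincar\'e's inequality on $S$ gives $M\geq1$, so $K\to\infty$.
By Fatou's lemma, along any sequence of ground states with $q\to\infty$,
\[
\liminf\frac{q^2g(0)^2}{M^2}
\geq4\int_0^1\operatorname{artanh}^2\sqrt{1-\xi}\,d\xi=8\log2>4.\qedhere
\]
\end{proof}

\section{The Neumann spectrum of the linearized operator}
\label{sec:spectrum}

We now prove the inequality on which the stability of the chain depends.
For $0\leq\sigma\leq\infty$, let $\Lambda_\sigma(W)$ be the second
min--max value of
\[
\frac{\int_\Sigma|\nabla\varphi|^2+\sigma\int_\Gamma\varphi^2}
{\int_\Sigma W\varphi^2}
\quad\text{on}\quad
\Bigl\{\varphi:\int_\Sigma|\nabla\varphi|^2+(1+y)^{-2}\varphi^2<\infty\Bigr\},
\]
where $\sigma=\infty$ means $\varphi=0$ on $\Gamma$. This space embeds
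compactly in $L^2(W)$, and functions of bounded support are dense in it.
Consequently $\Lambda_\sigma$ is an eigenvalue and is continuous in
$\sigma\in[0,\infty]$. It is also continuous under almost everywhere
convergence of weights bounded by $Ce^{-y}$.

Our aim is $\Lambda_0>1$. We show that $\Lambda_0\neq1$ for every $q\geq3$
and that $\Lambda_0>1$ for large $q$. Both steps use a correlation inequality.

\begin{lemma}\label{lem:correlation}
Suppose $\sigma<\infty$ and $\Lambda_\sigma(W)=1$. There are a corresponding
eigenfunction $\varphi$ and constants $\bar w>0$ and $\bar\omega\leq2M/q$
such that $\operatorname{sign}\varphi$ is nonincreasing along $\Gamma$ and
\begin{equation}\label{eq:correlation}
\int_\Sigma W\omega\varphi>\bar\omega\int_\Sigma W\varphi,\qquad
\int_\Sigma Ww\varphi>\bar w\int_\Sigma W\varphi.
\end{equation}
\end{lemma}

\begin{proof}
Call a function \emph{monotone} if it is nonincreasing in each variable.
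We first find $\varphi$ and a monotone $\psi>0$ such that
$(\log\psi)_{ty}\geq0$ and $\varphi/\psi$ is monotone.

Cut $\Sigma$ at $y=n$, with a Neumann condition on the new side, and let
$\Lambda^n$ be the second eigenvalue on this rectangle. Then
$-\Delta-\Lambda^nW$ has second eigenvalue zero. Let $\psi_n>0$ be its
first eigenfunction and $T_s$ its heat semigroup. For nonnegative
functions, write $u_1\preceq u_2$ if
\[
u_1(x)u_2(x')\leq u_1(x\wedge x')\,u_2(x\vee x')\qquad\text{for all }x,x',
\]
with coordinatewise minimum and maximum.

We use two known facts. First, the heat kernel of an interval with Neumann
or Robin conditions satisfies
$k(t,s)k(t',s')\leq k(t\wedge t',s\wedge s')k(t\vee t',s\vee s')$ \cite{KMcG}.
Second, if nonnegative functions satisfy
$f_1(x)f_2(x')\leq f_3(x\wedge x')f_4(x\vee x')$, then
$\int f_1\int f_2\leq\int f_3\int f_4$; this is the four functions theorem
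of Ahlswede and Daykin, in the form \cite[Theorem~2.1]{KR}.
The heat kernel of the rectangle is a product, so these facts show that
$e^{s\Delta}$ preserves $\preceq$. Multiplication by $e^{s\Lambda^nW}$ also
preserves it, since $W_{ty}\geq0$ by Lemma~\ref{lem:shape}(i).
Both operations preserve nonnegative monotone functions. By Trotter's
formula, $T_s$ has both properties.

Applying $T_s$ to $1\preceq1$ and letting $s\to\infty$, we see that $\psi_n$
is monotone and $\psi_n\preceq\psi_n$. The latter means
$(\log\psi_n)_{ty}\geq0$. If $h$ is the indicator of
$[0,t_0]\times[0,y_0]$, then $h\psi_n\preceq\psi_n$, so $T_s(h\psi_n)/\psi_n$
is monotone. These indicators span a dense subspace. We may therefore choose
$h$ so that $h\psi_n$ has a nonzero projection $\varphi_n$ on the second
eigenspace. Since $T_s(h\psi_n)=c(s)\psi_n+\varphi_n+o(1)$ as $s\to\infty$,
the ratio $\varphi_n/\psi_n$ is monotone.

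Normalize by $\int W\varphi_n^2=1$ and $\psi_n(0,0)=1$. By
\eqref{eq:Hardy} and the decay of $W$, no $L^2(W)$ mass escapes to infinity,
and $\Lambda^n\to1$. Elliptic estimates give subsequential limits
$\varphi,\psi$ with the required properties. The ratio $\varphi/\psi$ is
not constant, since $\varphi$ changes sign.

Now consider the probability measure proportional to $W\psi\,dt\,dy$, and
let $\langle\cdot\rangle_y$ and $\operatorname{Cov}_y$ denote mean and
covariance conditional on $y$. Then
\[
\frac d{dy}\langle h\rangle_y
=\langle h_y\rangle_y+\operatorname{Cov}_y\bigl(h,\partial_y\log(W\psi)\bigr).
\]
The function $\partial_y\log(W\psi)$ is strictly increasing in $t$.
Hence $\langle\varphi/\psi\rangle_y$ is nonincreasing and $\langle w\rangle_y$
is strictly decreasing. The same holds for $\langle\omega\rangle_y$.
Indeed, $\omega$ is strictly decreasing in $t$, and $\langle\omega_y\rangle_y$
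is a positive multiple of
\[
\int_0^{\pi/2}\Bigl(\frac{w_y}w+\tanh y\Bigr)W\psi\,w\cos t\,dt
\leq\Bigl(\frac{A'}A+\tanh y\Bigr)\int_0^{\pi/2}W\psi\,w\cos t\,dt\leq0,
\]
by Chebyshev's inequality and Lemma~\ref{lem:shape}(i),(iii).

For $h=\omega$ or $h=w$, the covariance of $\varphi/\psi$ and $h$ is the mean
of $\operatorname{Cov}_y(\varphi/\psi,h)$ plus the covariance of the two
conditional means. Both terms are nonnegative. The first vanishes only if
$\varphi/\psi$ is independent of $t$, and then the second is positive.
This proves \eqref{eq:correlation}, with $\bar\omega,\bar w$ the means of
$\omega,w$. Finally, $\bar\omega\leq\langle\omega\rangle_0\leq2M/q$.
\end{proof}

\begin{lemma}\label{lem:threshold}
Every ground state satisfies $\Lambda_0(W)\neq1$. If $qg(0)\geq2M$, then
$\Lambda_0(W)>1$.
\end{lemma}

\begin{proof}
Suppose $\Lambda_\sigma=1$ with $\sigma<\infty$, and take $\varphi$ from
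Lemma~\ref{lem:correlation}. If $\sigma>0$, it decays exponentially,
because the first Robin eigenvalue of the cross-section is positive.
In all cases we may test its equation with $1$, $\eta$, and $w$.
Using \eqref{eq:eta}, we obtain
\begin{equation}\label{eq:three}
\int_\Sigma W\varphi=\sigma\int_\Gamma\varphi,\qquad
\int_\Sigma W\omega\varphi=\sigma\int_\Gamma\eta\varphi,\qquad
\frac{q-1}q\int_\Sigma Ww\varphi=-\int_\Gamma g\varphi.
\end{equation}
For $\sigma=0$, the first two identities contradict \eqref{eq:correlation}.
Thus $\Lambda_0\neq1$.

Let $\sigma>0$. If $\int_\Gamma\varphi\geq0$, the sign pattern of $\varphi$
and the monotonicity of $g$ give $\int_\Gamma g\varphi\geq0$. But
\eqref{eq:correlation} gives $\int Ww\varphi>0$, contrary to
\eqref{eq:three}. Hence $\int_\Gamma\varphi<0$, and all tail integrals of
$\varphi$ along $\Gamma$ are nonpositive. Lemma~\ref{lem:shape}(ii) then
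yields $\int_\Gamma\eta\varphi\leq g(0)\int_\Gamma\varphi$. Therefore
\[
\bar\omega\int_\Sigma W\varphi<\int_\Sigma W\omega\varphi
\leq g(0)\int_\Sigma W\varphi<0,
\]
which forces $g(0)<\bar\omega\leq2M/q$. So if $qg(0)\geq2M$, then
$\Lambda_\sigma\neq1$ for every finite $\sigma$. By continuity, it remains
to show that $\Lambda_\infty>1$.

Here we use the nodal line argument of \cite{Lin,DGP}. Minimality of $w$
makes the form of $L$ nonnegative on a hyperplane of $H^1_0(S)$, so
$\Lambda_\infty\geq1$. If equality holds, there is a second eigenfunction
$\varphi\in H^1_0(S)$ that is even in both variables. By Courant's theorem,
the sets $\{\pm\varphi>0\}$ are connected. Green's formula with
$tw_t+yw_y+\frac2{q-1}w\in\ker L$ gives $\int_\Gamma g\varphi_t=0$.
By unique continuation, $\varphi_t\not\equiv0$ on $\Gamma$, so it has opposite
signs at some heights $0<y_1<y_2$. One nodal domain then contains an arc
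joining $(\pm\frac\pi2,y_1)$, and the other an arc joining
$(\frac\pi2,\pm y_2)$. These arcs must cross, a contradiction.
\end{proof}

\begin{proposition}[Neumann inequality]\label{prop:Neumann}
For every $q\geq3$ there is a ground state $w$ such that
\[
Q(\phi):=\int_{S^+}|\nabla\phi|^2-W\phi^2\geq0
\qquad\text{whenever }\nabla\phi\in L^2(S^+),\ \int_{S^+}W\phi=0.
\]
Equality holds only for multiples of $w_t$.
\end{proposition}

\begin{proof}
Fix $q_1>q$ as in Lemma~\ref{lem:shape}(iv), and consider the continuous
functions $G_n(\tau)=\Lambda_0(\tau w_{n,\tau}^{\tau-1})$ on $[q,q_1]$.
By Lemmas~\ref{lem:ellipse} and~\ref{lem:threshold}, for large $n$ we have
$G_n(q_1)>1$, and $G_n$ does not take the value $1$. Hence $G_n(q)>1$.
A subsequential limit $w$ of $w_{n,q}$ satisfies $\Lambda_0(W)\geq1$, and
therefore $\Lambda_0(W)>1$.

Split $\phi$ into its even and odd parts in $t$. The first Neumann
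eigenfunction is constant, so $\Lambda_0>1$ makes $Q$ positive on a nonzero
even part. For odd functions, $-w_t$ is a Neumann eigenfunction with
eigenvalue $1$ that is positive in $\Sigma$. Thus $1$ is the first odd
eigenvalue and is simple.
\end{proof}

\section{Attainment of the reduced level}
\label{sec:minimum}

In this section and the next, $p>4$ and $w$ is given by
Proposition~\ref{prop:Neumann}. For each partition of $[0,T]$ we solve the
equation up to one scalar constraint at each node. We then minimize over
the partitions.

Given $k\geq2$, choose $\e$ so that $\int_0^T\sqrt b\,dt=k\pi$. Then $\e$ is
comparable to $(R_+-R_-)/k$, and $k\e\leq C$. All estimates below hold for
small $\e$, uniformly in $k$ and $R_\pm$. For a large constant $Y$, define
$f(y,\cdot)$ by $f(y,0)=0$ and
\[
\partial_vf(y,v)=
\begin{cases}
q|v|^{p-2},&y\leq Y,\\
\min\{q|v|^{p-2},y^{-p/2}\},&y>Y,
\end{cases}
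\]
and let $F(y,v)=\int_0^vf(y,\xi)\,d\xi$. Let $X$ be the space of invariant
$H^1_0$ functions on the cylinder. We set
\[
\|v\|^2=\iint V\Bigl(|\nabla v|^2+\frac{v^2}{(1+y)^2}\Bigr),\qquad
J(v)=\iint V\Bigl(\frac{|\nabla v|^2+\e^2\beta v^2}2-bF(y,v)\Bigr).
\]
The functional $J$ is of class $C^2$, because the planar Sobolev embedding
applies on $\{y\leq Y\}$.

\subsection*{Decomposition into cells}

For a partition $\bt=(0=t_0<\dots<t_k=T)$, put
\[
d_i=\frac{t_i-t_{i-1}}\pi,\qquad
\ell_i=\frac1\pi\int_{t_{i-1}}^{t_i}\sqrt b\,dt,\qquad
b_i=\Bigl(\frac{\ell_i}{d_i}\Bigr)^2.
\]
The numbers $\ell_i$, subject to $\sum\ell_i=k$, parametrize the partitions.
We work in the compact set $\mathcal T=\{\sum(\ell_i-1)^2\leq\delta_1^2\}$,
with $\delta_1$ small. Fix a nonzero $\zeta\in C_c^\infty(0,1)$ with
$\zeta\geq0$, and let
\[
X_\bt=\Bigl\{v\in X:\int\zeta(y)v(t_j,y)\,dy=0\ \text{ for all }j\Bigr\}.
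\]

We also need scales $\gamma_i\in[\frac12,2]$ with
$|\gamma_{i+1}-\gamma_i|\leq C\e$. They will equal $1$ except in
Lemma~\ref{lem:refined}. Set
\[
\rho_i=\gamma_ib_i^{-1/2},\qquad\alpha_i=\gamma_i^{-2/(p-2)},\qquad
\lambda_i=\ell_i/\gamma_i-1.
\]
We represent a function $v$ on the $i$th cell by $v_i$, where
\[
v\bigl(\tfrac12(t_{i-1}+t_i)+d_is,\ \rho_iz\bigr)=(-1)^i\alpha_iv_i(s,z),
\qquad |s|<\tfrac\pi2.
\]
Then $J(v)=\sum\alpha_i^2E_i(v_i,\lambda_i)$, with
\[
E_i(h,\mu)=\iint V_i\Bigl[\frac{h_s^2}{2(1+\mu)}
+(1+\mu)\Bigl(\frac{h_z^2+\e^2\beta\rho_i^2h^2}2
-\frac b{b_i}\,\frac{F(\rho_iz,\alpha_ih)}{\alpha_i^p}\Bigr)\Bigr]ds\,dz
\]
and $V_i(z)=V(\rho_iz)$. If
$\|h\|_i^2=\iint V_i(|\nabla h|^2+(1+z)^{-2}h^2)$, then $\|v\|^2$ is
comparable to $\sum\|v_i\|_i^2$.

Let $\chi$ be a cutoff equal to $1$ on $[0,\frac\pi8]$ and to $0$ beyond
$\frac\pi4$. Define $U\in X_\bt$ by $U_i=\chi(\e\rho_iz)w(s,z)$. We take $Y$
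so large that $q|U|^{p-2}\leq\frac12y^{-p/2}$ for $y\geq Y$.
For $Z=(\phi,\mu)\in X_\bt\times\R^k$, with $\|Z\|^2=\|\phi\|^2+|\mu|^2$, set
\[
\E(Z)=\sum_i\alpha_i^2E_i(U_i+\phi_i,\mu_i),
\qquad\text{so that}\qquad J(U+\phi)=\E(\phi,\lambda).
\]
In $\E$ the partition and all coefficients are frozen, and $\mu$ is a free
variable. Finally, let
\[
c_0=\int_{S^+}\frac{|\nabla w|^2}2-\frac{w^p}p,\qquad
P=\int_{S^+}\frac{w_s^2-w_z^2}2+\frac{w^p}p=\frac\pi2\int_0^\infty g^2>0.
\]
The last equality holds because the integral over each vertical line is
independent of $s$.

\begin{lemma}\label{lem:first}
We have $\E'(0)Z=-P\sum\alpha_i^2\mu_i+O(\sqrt\e)\|Z\|$.
If all $\gamma_i=1$, then $\E(0)=kc_0+o(1)$.
\end{lemma}

\begin{proof}
We have $b/b_i=1+O(\e)$ and $V_i=1+O(\e^2z^2)$, and $w$ decays
exponentially. Integration by parts therefore gives
\[
E_i'(U_i,0)(\phi_i,\mu_i)
=-\int\chi g\,\bigl(\phi_i(\tfrac\pi2,z)+\phi_i(-\tfrac\pi2,z)\bigr)dz
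-P\mu_i+O(\e)(\|\phi_i\|_i+|\mu_i|).
\]
The two boundary terms at an interior node $t_j$ contribute
\[
\pm\int\chi(\e y)\phi(t_j,y)\Bigl[\frac{\alpha_j}{\rho_j}g\Bigl(\frac y{\rho_j}\Bigr)
-\frac{\alpha_{j+1}}{\rho_{j+1}}g\Bigl(\frac y{\rho_{j+1}}\Bigr)\Bigr]dy
=O(\e)\|\phi_j\|_j
\]
to $\E'(0)Z$. Summing and using $\e\sqrt k\leq C\sqrt\e$ proves the first claim.

The function $\sqrt{b/b_i}$ has mean one on the cell. By \eqref{eq:b},
$b/b_i-1$ is thus a multiple of $s$ up to an error $o(\e)$. Since $w$ is even
in $s$, we get $E_i(U_i,0)=c_0+o(\e)$, and $k\,o(\e)=o(1)$.
\end{proof}

Next we separate the amplitudes of the bumps from the other directions.
Write $Z=Z_++Z_-$. Here $Z_-$ has components $(\theta_iU_i,0)$, and the
numbers $\theta_i$ are chosen so that the components $(h,\mu_i)$ of $Z_+$ satisfy
\begin{equation}\label{eq:plus}
\iint V_iW\,(h-\mu_isw_s)=0.
\end{equation}
The two projections are uniformly bounded. Put $\mathcal RZ=Z_+-Z_-$.

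\begin{lemma}\label{lem:second}
If $Y$ is large, there are $c,\delta>0$ such that, at every point of the
ball of radius $\delta$ about $0$, the Hessian $\E''$ is uniformly bounded and
\[
\E''[Z_+,Z_+]\geq c\|Z_+\|^2,\qquad \E''[Z_-,Z_-]\leq-c\|Z_-\|^2.
\]
Consequently, for $Z,Z'$ in this ball,
\begin{equation}\label{eq:monotone}
\bigl(\E'(Z)-\E'(Z')\bigr)\mathcal R(Z-Z')\geq\tfrac c2\|Z-Z'\|^2.
\end{equation}
\end{lemma}

\begin{proof}
It suffices to treat one cell. Consider the form
\[
Q_i(h,\mu)=\iint V_i\bigl[|\nabla h|^2-Wh^2
+2\mu(w_zh_z-w_sh_s-w^qh)+\mu^2w_s^2\bigr].
\]
Since $L(sw_s)=-2w_{ss}$ and $\partial_\nu(sw_s)=-g$ on $s=\pm\frac\pi2$,
integration by parts shows that the same expression on $S^+$, with weight
$1$, equals $Q(h-\mu sw_s)$.

We claim that $Q_i\geq c_1(\|h\|_i^2+\mu^2)$ on the components of $Z_+$,
for some $c_1>0$ and all small $\e$. Otherwise there is a normalized
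sequence with $\e\to0$ and $\limsup Q_i\leq0$. Let $(h,\mu)$ be a local
weak limit. The terms containing $w$ converge, so $Q(h-\mu sw_s)\leq0$, and
\eqref{eq:plus} passes to the limit. Proposition~\ref{prop:Neumann} gives
$h=(\xi+\mu s)w_s$ for some $\xi\in\R$. The constraints defining $X_\bt$
give $\xi\pm\mu\pi/2=0$, so the limit is zero. Then
$\iint V_i|\nabla h|^2\to0$ along the sequence, and \eqref{eq:Hardy}
contradicts the normalization. Also,
$Q_i(U_i,0)\to-(q-1)\int_{S^+}w^p<0$.

The Hessian of $E_i$ contains the term
$(1+\mu_i)\e^2\beta\rho_i^2\iint V_ih^2$. This is nonnegative, at most
$C\|h\|_i^2$, and $O(\e^2)$ for $h=U_i$. The remaining terms differ from
$Q_i$ by at most
\[
\bigl(CY^{2-p/2}+o(1)\bigr)(\|h\|_i^2+\mu^2)\qquad\text{as }\delta,\e\to0.
\]
On $\{y\leq Y\}$ this follows from the planar Sobolev inequality, and on
$\{y>Y\}$ from $0\leq\partial_vf\leq Y^{2-p/2}y^{-2}$. We choose first $Y$,
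and then $\delta$ and $\e$. Finally,
$\E''[Z,\mathcal RZ]=\E''[Z_+,Z_+]-\E''[Z_-,Z_-]$ gives \eqref{eq:monotone}.
\end{proof}

\subsection*{Minimization over the partitions}

\begin{proposition}\label{prop:minimum}
Let all $\gamma_i=1$. For $\bt\in\mathcal T$, the restriction $J|_{X_\bt}$ has
a unique critical point $v_\bt$ with $\|v_\bt-U\|\leq\delta/2$. The function
$\Phi(\bt)=J(v_\bt)$ is $C^1$ and attains its minimum in the interior of
$\mathcal T$. At a minimizer, $\|v_\bt-U\|+|\lambda|=o(1)$.
\end{proposition}

\begin{proof}
The involution $\mathcal R$ preserves $X_\bt\times\{0\}$. By
\eqref{eq:monotone}, the map
$\phi\mapsto\partial_\phi\E(\phi,\lambda)\circ\mathcal R$ is Lipschitz and
strongly monotone on the ball $\|\phi\|\leq\delta/2$. Its norm at $0$ is
$O(\sqrt\e+|\lambda|)$. The associated variational inequality on the ball
has a unique solution $\phi$, and testing it with $0$ gives
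\begin{equation}\label{eq:rough}
\|\phi\|\leq C(\sqrt\e+|\lambda|).
\end{equation}
For small $\delta_1$ and $\e$ this solution is interior, so $v_\bt=U+\phi$
is the required critical point. For $\bt'$ near $\bt$, identify $X_{\bt'}$
with $X_\bt$ by the piecewise affine change of $t$ that matches the nodes.
Since $b\in C^1$ and the Hessian is invertible, the implicit function
theorem and uniqueness show that $\Phi$ is $C^1$.

Let $Z=(\phi,\lambda)$. Since $\E'(Z)Z_-=0$, concavity along $Z_-$ gives
$\E(Z)\geq\E(Z_+)$. Convexity along $Z_+$, Lemma~\ref{lem:first}, and
$\sum\lambda_i=0$ then give
\[
\Phi(\bt)\geq\E(0)-C\sqrt\e\,\|Z_+\|+\tfrac c2\|Z_+\|^2
\geq kc_0+\tfrac c4|\lambda|^2-o(1).
\]
At the partition with $\lambda=0$, estimate \eqref{eq:rough} gives
$\Phi=kc_0+o(1)$. Hence every minimizer has $|\lambda|=o(1)$ and is interior.
\end{proof}

\section{Recovery of the equation and the number of nodal domains}
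\label{sec:recovery}

Fix a minimizer $\bt$ and write $v=v_\bt$. Two things separate $v$ from a
solution of \eqref{eq:cylinder}: the constraints at the nodes and the
truncation. Both are removed with the help of
\[
H(t)=\int V\Bigl(\frac{v_t^2-v_y^2-\e^2\beta v^2}2+bF(y,v)\Bigr)dy.
\]

\begin{lemma}\label{lem:multiplier}
We have $J'(v)=0$. Moreover, $v_i\to w$ in $C^1$ on bounded subsets of
$\overline{S^+}$ as $\e\to0$, uniformly in $i$.
\end{lemma}

\begin{proof}
There are multipliers $\nu_j$ with
$J'(v)\phi=\sum_j\nu_j\int\zeta\,\phi(t_j,\cdot)$. Fixed local test
functions show that they are bounded. Thus $v$ solves the truncated
equation in each cell, and $v_t$ jumps by $-\nu_j\zeta/V$ at $t_j$.
Elliptic estimates for $v+\frac12\nu_j|t-t_j|\zeta/V$ show that $v$ is
$W^{2,m}$ in each cell for all $m<\infty$, uniformly on bounded ranges of
$y$. Together with $\|v-U\|=o(1)$, this gives the $C^1$ convergence.

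In each cell the equation gives $H'=b'\int VF\,dy$. If $\xi$ is the piecewise
affine function with $\xi(t_i)=\delta_{ij}$, then
\[
0=\frac{\partial\Phi}{\partial t_j}
=-\int_0^T\Bigl(H\xi'+\xi b'\!\int VF\,dy\Bigr)dt
=H(t_j+)-H(t_j-).
\]
The last difference equals
$-\frac12\nu_j\int\zeta\,(v_t(t_j+,\cdot)+v_t(t_j-,\cdot))$.
By the $C^1$ convergence and the alternation of signs, both one-sided
derivatives have the same strict sign on $[0,1]$. Hence $\nu_j=0$.
\end{proof}

The bound $\|v-U\|=o(1)$ is too weak to remove the truncation. We improve
it by adapting the scales to the solution.

\begin{lemma}\label{lem:refined}
There are scales $\gamma_i$ for which $\|v-U\|\leq C\sqrt\e$.
\end{lemma}

\begin{proof}
Let $H_i$ be the mean of $H$ on the $i$th cell. Since $H$ is continuous and
$H'=b'\int VF\,dy$, we have $|H_{i+1}-H_i|\leq C\e$. For any scales, direct
differentiation gives
\[
\alpha_i^2\,\partial_\mu E_i(v_i,\lambda_i)=-\pi\rho_iH_i.
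\]
For the scales $1$, with $\phi=v-U$, this shows that
$\pi b_i^{-1/2}H_i=P+O(\e+\|\phi_i\|_i+|\lambda_i|)$. Now define
\[
\gamma_i^{(p+2)/(p-2)}=\frac{P\sqrt{b_i}}{\pi H_i},
\qquad\text{that is,}\qquad \pi\rho_iH_i=P\alpha_i^2.
\]
Then $|\gamma_{i+1}-\gamma_i|\leq C\e$ and $\sum(\gamma_i-1)^2=o(1)$.
For these scales, $Z=(v-U,\lambda)$ is therefore still $o(1)$. Moreover,
$\E'(Z)(\phi,\mu)=-P\sum\alpha_i^2\mu_i$ for all $(\phi,\mu)$.
Lemma~\ref{lem:first} gives $\|\E'(Z)-\E'(0)\|\leq C\sqrt\e$, and
\eqref{eq:monotone} gives $\|Z\|\leq C\sqrt\e$.
\end{proof}

\begin{lemma}\label{lem:decay}
For $y\geq1$, we have $|v|\leq Ce^{-cy}+C\sqrt\e\,|\log\e|^2y^{-1/2}$.
\end{lemma}

\begin{proof}
Let $y_\e=K|\log\e|$, with $K$ a large constant. For $y\leq2y_\e$,
Lemma~\ref{lem:refined} bounds the $H^1$ norm of $v$ on the unit disc about
$(t,y)$ by $Ce^{-cy}+C\sqrt\e\,y_\e$. The planar local estimate gives the same
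bound for $|v(t,y)|$, which suffices in this range.

Put $m(y)=\|v(\cdot,y)\|_{L^2(0,T)}$. The trace inequality gives
\[
m(y_\e)\leq C\sqrt k\,e^{-cy_\e}+C\sqrt\e\,y_\e\leq C\sqrt\e\,y_\e.
\]
Multiply the equation by $v$, integrate in $t$, and use
$|m'|\leq\|v_y(\cdot,y)\|_2$. This gives, in distributions,
\[
(Vm')'\geq-CVy^{-p/2}m\qquad(y>y_\e).
\]
Let $h=2-y^{-\tau}$ with $0<\tau<p/2-2$. Since $V'\leq0$, the function $h$
satisfies the reverse inequality for small $\e$. Hence $V(hm'-mh')$ is
nondecreasing. It tends to zero at the pole $y=\pi/(2\e)$, so it is
nonpositive. Thus $m/h$ is nonincreasing, and $m\leq2m(y_\e)$ for $y\geq y_\e$.

For $y\geq2y_\e$, extend $|v|$ by zero and apply the local estimate for
subsolutions on the geodesic ball of radius $y/2$ in the cylinder. The
potential there is at most $Cy^{-2}$. Each orbit meets this ball in a set
of $(N-2)$-dimensional measure at most $Cy^{N-2}$. Therefore
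\[
v(t,y)^2\leq Cy^{-N}\cdot y^{N-2}\cdot y\sup_{y'\geq y_\e}m(y')^2
\leq C\e y_\e^2/y.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $p>4$, the number $\theta=p/(2(p-2))$ lies in $(\frac12,1)$.
Lemma~\ref{lem:decay} and $y\leq\pi/(2\e)$ give
\[
y^\theta|v|\leq Cy^\theta e^{-cy}+C\e^{1-\theta}|\log\e|^2.
\]
Hence $q|v|^{p-2}\leq y^{-p/2}$ for $y\geq Y'$, with $Y'$ independent of
$\e$. On $[Y,Y']$ the same inequality follows from the choice of $Y$ and
Lemma~\ref{lem:multiplier}. So $f(y,v)=|v|^{p-2}v$ everywhere. The function
$u$ in \eqref{eq:coordinates} is a bounded weak solution of
\eqref{eq:problem}, and it is classical by Schauder estimates. It is
nonradial, because $v\to0$ uniformly at the poles while
$\max_t|v(t,0)|\to M$.

By the $C^1$ convergence and $g>0$, the interior zero set of $v$ in
$\{y\leq Y+1\}$ consists of $k-1$ graphs over the $y$-axis, across which $v$
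changes sign. This gives the count along equatorial rays. It also shows
that at most $k$ nodal domains meet this region. If a nodal domain $D$ were
contained in $\{y>Y\}$, testing with $v\mathbf1_D$ and using
\eqref{eq:Hardy} would give
\[
\iint_DV|\nabla v|^2\leq4(\max b)\,Y^{2-p/2}\iint_DVv_y^2.
\]
This is impossible if $Y$ was chosen large enough.
\end{proof}

\section{Exponents below six and the whole range}
\label{sec:small}

For $p<6$, three-dimensional problems are subcritical, and standard
variational methods suffice. We use this in two ways.

\subsection*{Two nodal domains on thin annuli}

\begin{proposition}\label{prop:thin}
Let $N\geq4$ and $2<p<6$. If $R_+-R_-$ is small, then \eqref{eq:problem} has
a nonradial $O(N-2)\times O(2)$-invariant solution with exactly two nodal
domains.
\end{proposition}

\begin{proof}
In \eqref{eq:coordinates}, replace $|x_N|$ by $|(x_{N-1},x_N)|$, and choose
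$\e$ so that $T=\pi$. We obtain \eqref{eq:cylinder} with
$V=\e^{-1}\sin(\e y)\cos^{N-3}(\e y)$. Fix $2<\varrho<\min\{p,3,2_N^*\}$, and
now let
\[
f(y,v)=
\begin{cases}
|v|^{p-2}v,&\e y\leq\pi/4,\\
\min\{|v|^{p-2},\e^N|v|^{\varrho-2}\}\,v,&\e y>\pi/4.
\end{cases}
\]
The nonlinear term is compact on invariant functions, since they have
effective dimension three in the first region. Also, $f/v$ is strictly
increasing in $|v|$, and $0<\varrho F\leq fv$ for $v\neq0$. Under these
conditions the energy attains its minimum on the nodal Nehari set, and a
minimizer $v$ is a solution with exactly two nodal domains \cite{CCN,BWW}.
The proofs apply to invariant functions because the orbits are connected.
Two fixed test functions with disjoint supports in $\{y<1\}$ bound the level.
With Poincar\'e's inequality in $t$, we get $\iint V(|\nabla v|^2+v^2)\leq C$.

For $2\leq y\leq\pi/(3\e)$ we have $V\geq cy$, so the planar local estimate
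gives $|v|\leq Cy^{-1/2}$. For larger $y$ we work on unit balls of the
cylinder, where $\|v\|_{H^1}\leq C\e^{-N/2}$. The potential
$\e^N|v|^{\varrho-2}$ is bounded there in $L^{2_N^*/(\varrho-2)}$, and this
exponent exceeds $N/2$. Hence $|v|\leq C\e^{-N/2}$ and $f/v\leq C\e^{N/2}$.
Altogether, $bf/v\leq\frac14$ for $y\geq Y$, with $Y$ independent of $\e$.

On the cylinder, the smooth positive function
\[
h=\cos\bigl(\tfrac34(t-\tfrac\pi2)\bigr)
\exp\Bigl(-\frac{\sin^2(\e y)}{2\e}\Bigr)
\]
satisfies $-\Delta h\geq(\frac9{16}-\frac14-C\e)h>\frac14h$.
Comparison on $\{y\geq Y\}$ gives $|v|\leq Ch$. Thus $|v|\leq Ce^{-1/(4\e)}$
for $\e y\geq\pi/4$, and the modification is inactive. If $v$ were radial,
it would be this small everywhere, and Poincar\'e's inequality would force
$v=0$.
\end{proof}

\subsection*{Isoparametric symmetry on arbitrary annuli}

The following reduction is a routine variant of that of Pacella and
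Srikanth \cite{PS}. Isoparametric functions were used for supercritical
equations on spheres by Fern\'andez, Palmas, and Petean \cite{FPP}.

\begin{proposition}\label{prop:iso}
Theorem~\ref{thm:all}\textup{(ii)} holds for $2<p<6$.
\end{proposition}

\begin{proof}
For $n=N-2\in\{1,2,3,4,6\}$, the sphere $\mathbb S^{N-1}$ contains an
isoparametric hypersurface with $n$ simple principal curvatures. Its
Cartan--M\"unzner polynomial $\Pi$ is harmonic and homogeneous of degree $n$,
with $|\nabla\Pi|^2=n^2|x|^{2n-2}$. On the sphere, $\Pi$ has range $[-1,1]$
and connected level sets, and $\{\Pi=\pm1\}$ are submanifolds of codimension
two \cite[Chapter~3]{CR}. On the sphere we therefore have
$|\nabla\Pi|^2=n^2(1-\Pi^2)$ and $\Delta\Pi=-2n^2\Pi$. Up to the factor $n^2$,
these are the identities satisfied by the height function $z$ on $\mathbb S^2$.

Let $h(r,z)$ be a bounded solution of the Dirichlet problem for
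\[
-h_{rr}-\frac{N-1}rh_r-\frac{n^2}{r^2}\Delta_{\mathbb S^2}h=a(r)|h|^{p-2}h
\quad\text{on }(R_-,R_+)\times\mathbb S^2.
\]
Then $u(x)=h(|x|,\Pi(x/|x|))$ solves \eqref{eq:problem} away from a
submanifold of codimension two, which is removable for bounded solutions.
The reduced problem is variational and subcritical. The symmetric mountain
pass theorem, applied to functions of $(r,z)$ that are odd in $z$, gives
infinitely many solutions. Their lifts are nonradial and change sign.
A minimizer of the Sobolev quotient in this class may be taken positive for
$z>0$. After normalization, its lift is a solution with the two nodal
domains $\Omega\cap\{\pm\Pi>0\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
For $p>4$, part (i) is Theorem~\ref{thm:main} with $k=2$. For $p\leq4$, it
follows from Proposition~\ref{prop:thin} if $N\geq4$ and from
Proposition~\ref{prop:iso} if $N=3$. Part (ii) follows from
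Proposition~\ref{prop:iso} for $p<6$ and from Theorem~\ref{thm:main} for
$p\geq6$.
\end{proof}

\begin{remark}
The restriction $p>4$ in Theorem~\ref{thm:main} has two sources.
Lemma~\ref{lem:shape}(iii) uses $p\geq4$, and the truncation requires
$2<p/2<p-2$. Extending Theorem~\ref{thm:all}(ii) to all dimensions by this
method would require replacing both steps.
\end{remark}

\end{document}
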